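\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mloop}{\mu^{\mathrm{loop}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Polyakov-Alvarez formula\\
for Brownian loops in a non-smooth metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

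\begin{document}
\maketitle

\begin{abstract}
Park, Pfeffer and Sheffield expanded the mass of planar Brownian loops whose
length in a Lipschitz metric $e^\rho|dz|^2$ is at least $\delta$, and found
the constant term $\frac1{48\pi}(\rho,\rho)_\nabla$. We give a short proof of
this expansion, including its uniformity in $\rho$. The fundamental theorem
of calculus yields an exact formula for the mass, and the Dirichlet energy
is read off from a first-order expansion of that formula. The argument
needs only that $\rho$ is a bounded $W^{1,2}$ function and that the loop
shape has a second moment. We also compute a boundary term, missing from
the original statement, which can appear when the support of $\rho$ reaches
the edge of the domain, and we deduce the expansion on closed surfaces.
\end{abstract}

\section{Introduction}

On a smooth closed surface, the Brownian loop measure of Lawler and
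Werner~\cite{LW} gives mass $\int_\delta^C t^{-1}\,\mathrm{tr}\,e^{t\Delta/2}\,dt$
to the loops of duration between $\delta$ and $C$. The heat trace
asymptotics of McKean and Singer~\cite{MS} determine how this integral
diverges as $\delta\to0$, and its finite part is given by the
zeta-regularized determinant of the Laplacian~\cite{APPS}. If the metric is
multiplied by $e^\rho$, the finite part changes according to the
Polyakov-Alvarez formula~\cite{Pol,Alv,OPS}, whose main term is the
Dirichlet energy $(\rho,\rho)_\nabla=\int|\nabla\rho|^2$. Heat kernel
methods also give such formulas in the presence of cones and corners; see,
e.g.,~\cite{AKR,Kru}.

Park, Pfeffer and Sheffield~\cite{PPS} treated Lipschitz $\rho$ by working
directly with loops, and theirs is the only earlier proof that we know at
this regularity. They compare $e^\rho$ along a loop with its value at the
center of the loop. This comparison must be carried to second order,
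although $\rho$ has only one derivative. They first show that each small
loop shape has a unique cutoff duration, and estimate that duration outside
an exceptional set of centers. They then use a Fourier-analytic argument to
show that the term linear in the increments of $\rho$ is negligible.

Here we begin instead with an exact identity for the loop mass, which
already contains one factor of $\nabla\rho$. The other factor comes from a
first-order expansion, for which one weak derivative is enough. No
uniqueness of the cutoff, exceptional sets, diameter bounds or Fourier
analysis are needed, and we use no result of~\cite{PPS}. We do take from
that paper the setting, the idea of studying a cutoff scale for each loop
shape, and the method of passing from the plane to a surface. Moving the
base point of a loop, as we do below, is a standard device; see~\cite{LW}.

\subsection{Main result}

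We keep the notation of~\cite{PPS}. The \emph{length} $\len(L)$ of a loop
is its duration. Let $\mathcal L$ be the set of continuous loops
$\ell:[0,1]\to\R^2$ with $\int_0^1\ell(s)\,ds=0$. The triple
$(x,t,\ell)\in\R^2\times(0,\infty)\times\mathcal L$ stands for the loop
$s\mapsto x+\sqrt t\,\ell(s/t)$, which has \emph{center} $x$, length $t$
and \emph{shape} $\ell$.

\begin{defn}
For a bounded Borel function $\rho$, the \emph{$\rho$-length} of a loop $L$
and the \emph{$\rho$-volume} of a set $D$ are
$\len_\rho(L)=\int_0^{\len(L)}e^{\rho(L(s))}ds$ and
$\Vol_\rho(D)=\int_De^\rho\,d\Vol$.
\end{defn}

\begin{defn}
Let $d\ell$ be a rotationally invariant probability measure on $\mathcal L$.
Sample $\ell$ from it, and let $Z=(Z_1,Z_2)$ be the position of $\ell$ at an
independent uniform time. If $b:=\E Z_1^2$ is finite, we call
$\mu=t^{-2}dx\,dt\,d\ell$ a \emph{generalized loop measure}.
\end{defn}

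In~\cite{PPS} the variable $Z$ is also required to have a Schwartz density.
We will use only that
\begin{equation}\label{eq:moments}
\E Z=0,\qquad \E(Z\cdot v)^2=b|v|^2\quad\text{for } v\in\R^2 .
\end{equation}
The \emph{Brownian loop measure} is $\mloop=\mu/2\pi$, where $\ell$ is a
planar Brownian bridge minus its mean. A real Brownian bridge $W$ satisfies
$\mathrm{Var}\,W_s=s(1-s)$, $\mathrm{Cov}(W_s,\int_0^1W)=s(1-s)/2$ and
$\mathrm{Var}\int_0^1W=1/12$. So in this case
$b=\mathrm{Var}(W_s-\int_0^1W)=1/12$.

The following theorem covers Theorems~1.4 and~1.12 of~\cite{PPS}.

\begin{theorem}\label{thm:main}
Let $D\subset\R^2$ be bounded and open. Let $\B$ be a family of functions on
$\R^2$ which vanish off $D$, share a Lipschitz constant, and form a
precompact subset of $W^{1,1}(D)$. For any generalized loop measure $\mu$,
the loops with center in $D$ and $\rho$-length at least $\delta$ have
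$\mu$-mass
\begin{equation}\label{eq:main}
\frac{\Vol_\rho(D)}{\delta}+\frac b2(\rho,\rho)_\nabla-\beta_\delta(\rho)+o(1)
\end{equation}
as $\delta\to0$, uniformly in $\rho\in\B$, where
\[
\beta_\delta(\rho)=\frac1\delta\int_D\bigl(e^{\rho(y)}-1\bigr)\,
\PP\bigl[y-\sqrt\delta Z\notin D\bigr]\,dy .
\]
If the functions in $\B$ are supported in a common compact subset of $D$,
then $\beta_\delta\to0$ uniformly. In particular, the $\mloop$-mass of these
loops is then, uniformly in $\rho\in\B$,
\begin{equation}\label{eq:brownian}
\frac{\Vol_\rho(D)}{2\pi\delta}+\frac1{48\pi}(\rho,\rho)_\nabla+o(1).
\end{equation}
\end{theorem}

\begin{remark}[The boundary term is necessary]\label{rmk:boundary}
The abstract of~\cite{PPS} takes $\rho$ to be compactly supported, but the
theorems there assume only that $\rho$ vanishes off $D$, and they have no
term $\beta_\delta$. By~\eqref{eq:main}, their conclusion holds exactly when
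$\beta_\delta\to0$ uniformly on $\B$. So Theorem~\ref{thm:main} proves it in
every case in which it is true.

It is not always true. Let $D$ be the unit disk and
$e^{\rho(y)}=1+(1-|y|)_+$. With $\ep=\sqrt\delta$ and $|y|=1-\ep u$,
\[
\beta_\delta(\rho)=2\pi\int_0^{1/\ep}u(1-\ep u)\,
\PP\bigl[|(1-\ep u,0)-\ep Z|\ge1\bigr]du
\ \longrightarrow\ 2\pi\int_0^\infty u\,\PP[Z_1<-u]\,du=\frac{\pi b}2 ,
\]
since the integrand is dominated by $u\,\PP[|Z|\ge u]$. For this $\rho$, the
constant term in~\eqref{eq:brownian} is too large by $1/48$.
\end{remark}

The same expansion leads to a formula on closed surfaces, which corresponds
to~\cite[Theorem~1.9]{PPS}.

\begin{theorem}\label{thm:surface}
Let $(M,g)$ be a smooth closed connected surface with Gaussian curvature $K$.
Let $\B$ be a uniformly bounded family of Borel functions that is precompact
in $W^{1,2}(M)$, for instance a uniformly Lipschitz family that is precompact
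in $W^{1,1}(M)$. The Brownian loops on $M$ with $\rho$-length between
$\delta$ and $C$ have mass
\begin{multline*}
\frac{\Vol_\rho(M)}{2\pi\delta}-\frac{\chi(M)}6\Bigl(\log\frac\delta2+\gamma\Bigr)
+\log\frac C2+\gamma-\log{\det}'_\zeta\Delta\\
+\frac1{48\pi}\int_M\bigl(|\nabla\rho|^2+4K\rho\bigr)d\Vol
-\log\frac{\Vol_\rho(M)}{\Vol(M)}+o_\delta(1)+O(C^{-1/2})
\end{multline*}
as $\delta\to0$ and $C\to\infty$, uniformly in $\rho\in\B$. Here $\gamma$ is
Euler's constant.
\end{theorem}

The formula in~\cite{PPS} has $2K\rho$ and $\log C$ in place of $4K\rho$ and
$\log(C/2)$. The values above can be checked by taking $\rho$ constant and
using~\cite[Theorem~1.3]{APPS} together with the Gauss-Bonnet theorem.

Both theorems follow from a statement about the whole plane, where there is
no boundary term. The loops of $\rho$-length at least $\delta$ have centers
distributed with density
\[
n_\delta(x)=\E\int_0^\infty\one\{\len_\rho(x,t,\ell)\ge\delta\}\,\frac{dt}{t^2}.
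\]

\begin{theorem}\label{thm:plane}
Let $\B$ be a uniformly bounded family of compactly supported Borel functions
that is precompact in $W^{1,2}(\R^2)$. For any generalized loop measure,
\[
\lim_{\delta\to0}\int_{\R^2}\Bigl(n_\delta(x)-\frac{e^{\rho(x)}}\delta\Bigr)dx
=\frac b2(\rho,\rho)_\nabla\qquad\text{uniformly in }\rho\in\B .
\]
\end{theorem}

For uniformly bounded families, this is the extension to $W^{1,2}$ asked for
in~\cite[Question~6.1]{PPS}; see also Remark~\ref{rmk:sobolev}.

\subsection{Proof outline}

Let $\B$ be as in Theorem~\ref{thm:plane}. Write $w=e^\rho$ and
$\ep=\sqrt\delta$, and fix $\Lambda\ge1$ with $\Lambda^{-2}\le w\le\Lambda^2$
for all $\rho\in\B$. Pin the marked point $Z$ of the loop $\ell$ at
$y\in\R^2$, and dilate the loop about that point by a factor $r$. The result
is the loop $(y-rZ,r^2,\ell)$. Define the random functions
\[
\tau(y)=\Leb\{r>0:\len_\rho(y-rZ,r^2,\ell)<\delta\},\qquad
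p(y)=Z\cdot\nabla w(y).
\]
In Section~\ref{sec:identity} we express the loop mass exactly in terms of
the cutoff scale $\tau$.

\begin{lem}\label{lem:identity}
For every $\delta>0$,
\[
\int_{\R^2}\bigl(\delta\,n_\delta(x)-w(x)\bigr)dx=\E\int_{\R^2}p(y)\tau(y)\,dy .
\]
\end{lem}

To first order, the pinned loop has $\rho$-length $r^2(w(y)-rp(y))$. Setting
this equal to $\delta$ and solving for $r$ suggests the next lemma, which we
prove in Section~\ref{sec:energy}. For a random function $f$, write
$\|f\|^2=\E\int_{\R^2}f(y)^2dy$.

\begin{lem}\label{lem:expansion}
As $\delta\to0$, uniformly in $\rho\in\B$,
\[
\bigl\|\tau-\ep w^{-1/2}-\tfrac\delta2\,w^{-2}p\bigr\|=o(\delta).
\]
\end{lem}

Theorem~\ref{thm:plane} follows by substituting the second lemma into the
first, and Theorem~\ref{thm:main} by subtracting the loops centered outside
$D$. Section~\ref{sec:surface} is needed only for Theorem~\ref{thm:surface}.

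\section{Loop mass vs.\ cutoff scale}\label{sec:identity}

For a continuous loop $\omega:[0,1]\to\R^2$, not necessarily centered, put
$A_{x,\omega}(r)=\int_0^1w(x+r\omega(s))\,ds$. Then
\[
\len_\rho(x,r^2,\ell)=r^2A_{x,\ell}(r),\qquad
\len_\rho(y-rZ,r^2,\ell)=r^2A_{y,\ell-Z}(r).
\]
For each $\omega$, smooth approximation of $w$ shows that
\begin{equation}\label{eq:A}
A_{x,\omega}(r)=w(x)+\int_0^r\!\int_0^1\omega(s)\cdot\nabla w(x+v\omega(s))\,ds\,dv
\end{equation}
for almost every $(x,r)$. Null sets of values of $r$ affect neither
$n_\delta$ nor $\tau$. So for almost every $x$ we may take $A_{x,\omega}$ to be
the right side of~\eqref{eq:A}, which is locally absolutely continuous on
$[0,\infty)$ and takes values in $[\Lambda^{-2},\Lambda^2]$.

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Let $A=A_{x,\ell}$ and consider the function
\[
r\longmapsto\min\bigl(A(r),\,\delta r^{-2}\bigr).
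\]
It is locally absolutely continuous, starts at $w(x)$, and tends to $0$ as
$r\to\infty$. Almost everywhere, its derivative is $A'(r)$ where
$r^2A(r)<\delta$ and $-2\delta r^{-3}$ where $r^2A(r)\ge\delta$. (Two
absolutely continuous functions have the same derivative almost everywhere on
the set where they agree.) Hence
\[
\delta\int_0^\infty\one\{r^2A(r)\ge\delta\}\,\frac{2\,dr}{r^3}-w(x)
=\int_0^\infty\one\{r^2A(r)<\delta\}\,A'(r)\,dr .
\]
With $t=r^2$ we have $2r^{-3}dr=t^{-2}dt$. Taking expectations and
using~\eqref{eq:A}, we get, for almost every $x$,
\begin{equation}\label{eq:pointwise}
\begin{split}
\delta\,n_\delta(x)-w(x)
&=\E\int_0^\infty\one\{r^2A(r)<\delta\}\,A'(r)\,dr\\
&=\E\int_0^\infty\one\{\len_\rho(x,r^2,\ell)<\delta\}\;Z\cdot\nabla w(x+rZ)\,dr .
\end{split}
\end{equation}
Now integrate over $x$ and substitute $y=x+rZ$. The gradient term becomes
$p(y)$, and the indicator integrates in $r$ to $\tau(y)$. Fubini's theorem
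applies because the indicator vanishes for $r\ge\Lambda\ep$, while
$\nabla w\in L^1$ and $\E|Z|<\infty$.
\end{proof}

\section{Cutoff scale vs.\ Dirichlet energy}\label{sec:energy}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
The implied constants in this proof depend only on $\Lambda$ and $b$.

\medskip\noindent\textit{Step 1: A pointwise expansion.}
Write $a=w(y)^{-1/2}$, $G=\nabla w$, $\omega=\ell-Z$ and $A=A_{y,\omega}$.
The loop $\omega$ has mean $-Z$, so~\eqref{eq:A} gives, for $0\le u\le\Lambda$,
\begin{equation}\label{eq:taylor}
\bigl|A(\ep u)-a^{-2}+\ep up\bigr|\le\ep q,\qquad
q:=\int_0^\Lambda\!\int_0^1|\omega(s)|\,\bigl|G(y+\ep v\omega(s))-G(y)\bigr|\,ds\,dv .
\end{equation}
The continuous function $u^2A(\ep u)$ is below $1$ for $u<\Lambda^{-1}$ and
above $1$ for $u>\Lambda$. Therefore $\tau/\ep=\Leb\{u>0:u^2A(\ep u)<1\}$ lies
between the smallest and the largest solution of $u^2A(\ep u)=1$.

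Let $u$ be any solution. Both $u$ and $a$ lie in $[\Lambda^{-1},\Lambda]$, and
\eqref{eq:taylor} says that $a^{-2}-u^{-2}=\ep up+O(\ep q)$. Multiplying by
$a^2u^2/(a+u)$ gives
\begin{equation}\label{eq:root}
u-a=\ep\,\frac{a^2u^3}{a+u}\,p+O(\ep q)
=\frac\ep2a^4p+O\bigl(\ep|p|\,|u-a|+\ep q\bigr).
\end{equation}
If $|p|\le q$, then $|p|\,|u-a|=O(q)$. Otherwise the first equality
in~\eqref{eq:root} gives $|u-a|=O(\min(1,\ep|p|))$. These bounds hold for
every solution $u$, so
\[
\tau=\ep a+\frac\delta2a^4p+O(\delta\eta),\qquad
\eta:=q+\min\bigl(|p|,\ep p^2\bigr).
\]

\medskip\noindent\textit{Step 2: $\|\eta\|\to0$ uniformly.}
The quantities $p=Z\cdot G$, $q$ and $\eta$ make sense for any vector field
$G\in L^2(\R^2)$. We have $\|p\|^2=b\|G\|_{L^2}^2$, and by Cauchy-Schwarz,
\[
\|q\|^2\le\Lambda\,\E\int_0^\Lambda\!\int_0^1|\omega(s)|^2\,
\bigl\|G(\cdot+\ep v\omega(s))-G\bigr\|_{L^2}^2\,ds\,dv,
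\qquad\text{where }\ \E\int_0^1|\omega(s)|^2ds=4b .
\]
Translation is continuous in $L^2$, so dominated convergence gives
$\|\eta\|\to0$ for each fixed $G$.

Moreover, $q$ is subadditive in $G$ with $\|q\|=O(\|G\|_{L^2})$, and
$\min(|p|,\ep p^2)$ is a $2$-Lipschitz function of $p$. So the maps
$G\mapsto\|\eta\|$ are Lipschitz on $L^2$ with a constant independent of
$\ep$, and their convergence to $0$ is uniform on precompact sets. Finally,
$\{e^\rho\nabla\rho:\rho\in\B\}$ is precompact in $L^2$. Indeed, any sequence
in $\B$ has a subsequence converging in $W^{1,2}$ and almost everywhere, and
along it $e^\rho\nabla\rho$ converges in $L^2$ because $\B$ is uniformly
bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The norm $\|p\|$ is bounded on $\B$. So the two lemmas and Cauchy-Schwarz give
\[
\int_{\R^2}\Bigl(n_\delta-\frac w\delta\Bigr)
=\frac1\ep\,\E\int_{\R^2}\frac{Z\cdot\nabla w}{\sqrt w}
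+\frac12\,\E\int_{\R^2}(Z\cdot\nabla\rho)^2+o(1)
\]
uniformly in $\rho\in\B$. By~\eqref{eq:moments}, the first term is zero and
the second is $\frac b2(\rho,\rho)_\nabla$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functions in $\B$ and their gradients are uniformly bounded. The gradients
vanish almost everywhere off $D$, as they do on any level set. Since
$\|f\|_{L^2}^2\le\|f\|_{L^\infty}\|f\|_{L^1}$, the family is precompact in
$W^{1,2}(\R^2)$, and Theorem~\ref{thm:plane} applies. The mass we want is
$\int_Dn_\delta$, so~\eqref{eq:main} amounts to
\begin{equation}\label{eq:outside}
\int_{D^c}\bigl(\delta\,n_\delta(x)-1\bigr)dx=\delta\beta_\delta(\rho)+o(\delta).
\end{equation}

Let $m=\int_0^1|\ell(s)|\,ds$. For $x\notin D$, the Lipschitz bound gives
$A_{x,\ell}(r)=1+O(rm)$. The inequalities $r<\ep A_{x,\ell}(r)^{-1/2}$ and
$r<\ep$ both fail for $r\ge\Lambda\ep$, and for smaller $r$ their right sides
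differ by $O(\delta m)$. They are therefore equivalent outside an interval
$I\subset[0,\Lambda\ep]$ of length $O(\delta m)$ that does not depend on $x$.
By~\eqref{eq:pointwise},
\[
\delta\,n_\delta(x)-1=\E\bigl[w(x+\ep Z)-1\bigr]
+O\Bigl(\E\int_I|A_{x,\ell}'(r)|\,dr\Bigr).
\]
The first term integrates over $D^c$ to $\delta\beta_\delta(\rho)$. For the
second, let $\phi(h)=\Vol\{y\in D:\dist(y,D^c)\le h\}$, which is bounded and
tends to $0$ with $h$ because $D$ is bounded and open. We have
$\int_{D^c}|\nabla w(x+z)|\,dx=O(\phi(|z|))$, so the second term integrates to
$O(\delta\,\E[m|Z|\phi(\Lambda\ep|Z|)])$. This bound does not depend on
$\rho$, and it is $o(\delta)$ by dominated convergence, since
$\E[m|Z|]=\E m^2\le2b$. This proves~\eqref{eq:outside}.

If the supports stay at distance at least $d>0$ from $D^c$, then
$\beta_\delta=O(\ep^{-2}\PP[|Z|\ge d/\ep])$, which tends to $0$ because
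$\E|Z|^2<\infty$. Setting $b=1/12$ and dividing by $2\pi$
gives~\eqref{eq:brownian}.
\end{proof}

\begin{remark}[Sobolev functions in a domain]\label{rmk:sobolev}
Formula~\eqref{eq:brownian} also holds for families as in
Theorem~\ref{thm:plane} whose supports stay at distance at least $d>0$ from
$D^c$. For $x\notin D$, the integrand in the last line of~\eqref{eq:pointwise}
vanishes unless $\Lambda\ep|Z|\ge d$. Hence
\[
\int_{D^c}|\delta\,n_\delta-1|
\le\Lambda\ep\,\|\nabla w\|_{L^1}\,\E\bigl[|Z|;\ \Lambda\ep|Z|\ge d\bigr]
\le\frac{\Lambda^2\delta}d\,\|\nabla w\|_{L^1}\,\E\bigl[|Z|^2;\ \Lambda\ep|Z|\ge d\bigr]
=o(\delta).
\]
\end{remark}

\section{Brownian loops on closed surfaces}\label{sec:surface}

We now prove Theorem~\ref{thm:surface}. Small loops are localized with a
partition of unity, as in~\cite[Section~4]{PPS}. For large loops, a variance
bound replaces the central limit theorem used there. All estimates are uniform
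in $\rho\in\B$.

Let $H_t(x,y)$ be the heat kernel of $\Delta/2$ on $M$, and let $\PP^t_x$ be the
law of the Brownian bridge from $x$ to $x$ of duration $t$. The Brownian loop
measure is obtained by forgetting the root in
\[
\mu_M=\int_0^\infty\nu_t\,\frac{dt}t,\qquad
\nu_t=\int_MH_t(x,x)\,\PP^t_x\,\Vol(dx).
\]
In the plane this construction gives $\mloop$, since passing from the root to
the center preserves Lebesgue measure. We use two published facts about smooth
metrics. First, the loop measure is invariant under conformal changes of metric,
up to the corresponding time change~\cite[Lemma~3.3]{APPS}. Second, the formula
of Theorem~\ref{thm:surface} holds for $\rho=0$, with error
$O(\delta)+O(e^{-\alpha C})$ for some $\alpha>0$. This
is~\cite[Theorem~1.3]{APPS} with parameters $\delta/2$ and $C/2$, the quadratic
variation of a loop being twice its length. Define
\[
N_u(\rho)=\int\bigl(\one\{\len_\rho\ge u\}-\one\{\len\ge u\}\bigr)\,d\mu_M .
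\]
The integrand vanishes unless the length is comparable to $u$, so the integral
converges absolutely.

\begin{lem}\label{lem:small}
As $\delta\to0$,
\[
N_\delta(\rho)=\frac{\Vol_\rho(M)-\Vol(M)}{2\pi\delta}+\frac{J(\rho)}{48\pi}+o(1),
\qquad J(\rho):=\int_M\bigl(|\nabla\rho|^2+4K\rho\bigr)d\Vol .
\]
\end{lem}

\begin{proof}
Choose a smooth partition of unity $\psi_1,\dots,\psi_k$ subordinate to
isothermal charts, and let $\rho_j=(\psi_1+\dots+\psi_j)\rho$, so that $\rho_0=0$
and $\rho_k=\rho$. Fix $j$, and write $g=e^\sigma|dz|^2$ in the chart containing
$Q=\operatorname{supp}\psi_j$. Let $\theta$ be a smooth function, compactly
supported in the chart, that equals $1$ on a neighborhood $U$ of $Q$. For
$i\in\{j-1,j\}$, the planar functions $f_i=\theta\cdot(\sigma+\rho_i)$ range over
a family to which Theorem~\ref{thm:plane} applies. We claim that
\begin{equation}\label{eq:local}
N_\delta(\rho_j)-N_\delta(\rho_{j-1})
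=\int\bigl(\one\{\len_{f_j}\ge\delta\}-\one\{\len_{f_{j-1}}\ge\delta\}\bigr)\,d\mloop+o(1).
\end{equation}

On both sides, only loops that meet $Q$ and have length comparable to $\delta$
contribute. Those contained in $U$ contribute equally, by conformal invariance.
Any other such loop reaches distance
$d=\max(\dist(x,Q),\frac12\dist(Q,U^c))$ from its root $x$. For $t\le1$, both on
$M$ and in the plane,
\[
H_t(x,x)\,\PP_x^t[\text{the loop reaches distance $d$ from $x$}]
=O\bigl(t^{-1}e^{-cd^2/t}\bigr).
\]
Indeed, by time reversal it suffices to treat the first half of the loop. Then
apply the Markov property at time $t/2$, the bound $H_{t/2}=O(1/t)$, and the
standard Gaussian bound for exit times. Integrating over $x$ and $t$ shows that
these loops have mass $o(1)$, which proves~\eqref{eq:local}.

By Theorem~\ref{thm:plane}, the right side of~\eqref{eq:local} equals
\[
\frac{\Vol_{\rho_j}(M)-\Vol_{\rho_{j-1}}(M)}{2\pi\delta}
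+\frac1{48\pi}\int_U\Bigl(|\nabla\rho_j|^2-|\nabla\rho_{j-1}|^2
+2\nabla\sigma\cdot\nabla(\rho_j-\rho_{j-1})\Bigr)dz+o(1).
\]
In the chart $-\Delta\sigma=2Ke^\sigma$, so integration by parts turns the last
integral into $J(\rho_j)-J(\rho_{j-1})$. Now sum over $j$.
\end{proof}

\begin{lem}\label{lem:large}
Let $\kappa=\Vol_\rho(M)/\Vol(M)$. As $C\to\infty$, we have
$N_C(\rho)=\log\kappa+O(C^{-1/2})$.
\end{lem}

\begin{proof}
Let $\alpha>0$ be the spectral gap of $\Delta/2$. For $t\ge1$ we have
$H_t=\Vol(M)^{-1}+O(e^{-\alpha t})$ uniformly on $M\times M$, so $\nu_t$ has total
mass $1+O(e^{-\alpha t})$. The function $h=e^\rho-\kappa$ is bounded and has mean
zero. Hence, for $t\ge2$ and $u\le t/2$,
\[
F(u):=\iint h(x)h(y)H_u(x,y)H_{t-u}(y,x)
=\frac{\langle h,e^{u\Delta/2}h\rangle}{\Vol(M)}+O(e^{-\alpha(t-u)})=O(e^{-\alpha u}).
\]
Since $F(u)=F(t-u)$, it follows that
\[
\int(\len_\rho-\kappa t)^2\,d\nu_t=\int_0^t\!\int_0^tF(|u-u'|)\,du\,du'
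=2t\int_0^{t/2}F(u)\,du=O(t).
\]
If a loop of length $t$ satisfies exactly one of $\len_\rho\ge C$ and
$\kappa t\ge C$, then $t$ is comparable to $C$ and
$|\len_\rho-\kappa t|\ge|\kappa t-C|$. By Chebyshev's inequality, such loops have
mass
\[
O\Bigl(\frac1C\int_\R\min\Bigl(1,\frac C{(\kappa t-C)^2}\Bigr)dt\Bigr)=O(C^{-1/2}).
\]
Thus $N_C(\rho)=\int_{C/\kappa}^C(1+O(e^{-\alpha t}))\,t^{-1}dt+O(C^{-1/2})$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We have
\[
\mu_M\{\delta\le\len_\rho<C\}=\mu_M\{\delta\le\len<C\}+N_\delta(\rho)-N_C(\rho).
\]
Apply the case $\rho=0$ and Lemmas~\ref{lem:small} and~\ref{lem:large}. The main
terms are continuous in $\delta$ and $C$, so it does not matter whether the
endpoints are included.
\end{proof}

\section{Open questions}

Our proof uses the bound on $|\rho|$ to confine the cutoff scale to
$[\ep/\Lambda,\Lambda\ep]$. Both terms of the expansion remain finite without that
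bound, and the following part of~\cite[Question~6.1]{PPS} is not settled here.

\begin{ques}
Does Theorem~\ref{thm:plane} hold for every precompact subset of $W^{1,2}_0(D)$,
where $D$ is a bounded open set?
\end{ques}

\end{document}
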